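\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[english]{babel}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}^1}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reflection symmetry of steady vortex rings]{Reflection symmetry of steady vortex rings with vortex sheets and swirl in $\mathbb{R}^3$, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

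\begin{document}

\begin{abstract}
We study axisymmetric travelling waves of finite energy of the Euler equations
\begin{equation}\nonumber
\dv\big((u-We_z)\otimes(u-We_z)\big)+\nabla p=0,\qquad \dv u=0\qquad\text{in }\R^3 .
\end{equation}
The velocity has bounded variation, may jump across vortex sheets, and is continuous elsewhere up to a negligible set. Swirl is allowed and no vorticity law is prescribed. We show that if the azimuthal vorticity is a nonnegative measure, then the stream function is symmetric about a plane orthogonal to the axis and nonincreasing away from it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

We study steady vortex rings, that is, axisymmetric weak solutions of
\begin{equation}\label{eq:euler}
u\in L^2(\R^3),\qquad \dv u=0,\qquad \dv\big((u-We_z)\otimes(u-We_z)\big)+\nabla p=0\quad\text{in }\R^3,
\end{equation}
where $W\in\R$ is the speed of the ring. In cylindrical coordinates $u=u^re_r+u^\theta e_\theta+u^ze_z$, and the swirl $u^\theta$ need not vanish. Our structural hypothesis is that the azimuthal vorticity has one sign:
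\begin{equation}\label{eq:sign}
\omega^\theta=\partial_zu^r-\partial_ru^z\geq0\qquad\text{as a distribution in the half-plane }\{r>0\}.
\end{equation}
We work in the following class, which admits vortex sheets.
\begin{itemize}
\item[(R)] $u\in L^\infty_{loc}(\R^3)$, the components $u^r,u^\theta,u^z$ are locally of bounded variation in the half-plane $\{r>0\}$, and they are essentially continuous at $\cH$-almost every point outside their jump set $\cS$.
\end{itemize}

\begin{remark}\label{rem:class}
Condition {\rm(R)} holds, with $\cS=\emptyset$, when $\curl u\in L^q_{loc}(\R^3)$ for some $q>3$. It also holds for locally bounded, piecewise continuous fields of bounded variation, whose sheets may have corners, cusps and junctions. Thus it includes hollow vortices and eddies of Prandtl--Batchelor type. The sheets may be infinite in number, they need be no more than rectifiable, and the vorticity need not have compact support.
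\end{remark}

The Stokes stream function $\psi$ vanishes on the axis and satisfies $ru^r=-\partial_z\psi$, $ru^z=\partial_r\psi$. In the frame of the ring the fluid moves along the level sets of
\[
\Psi=\psi-\tfrac12Wr^2 .
\]

A basic question about \eqref{eq:euler}--\eqref{eq:sign} is whether the front and the back of a ring are necessarily mirror images of each other.

\medskip

The classical theory starts from the ansatz that a single law
\begin{equation}\label{eq:law}
\omega^\theta=rf(\Psi)+r^{-1}g(\Psi)
\end{equation}
holds in the whole half-plane. Solutions were constructed in \cite{Hill,FB,Ni,FT} without swirl and in \cite{Tu,Abe} with swirl; see \cite{QZ,RS} for recent developments. Thin rings bounded by a vortex sheet were obtained by Meyer and Seis \cite{MS}. In these works evenness in $z$ is usually part of the construction. When \eqref{eq:law} holds with Lipschitz or monotone $f$ and $g$, one can also try to derive it by the \emph{Moving Plane Method} \cite{Se,GNN}. For the Heaviside law this method underlies the uniqueness theorems of Amick and Fraenkel \cite{AF1,AF2}.

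The Euler equations, however, give \eqref{eq:law} only near each regular streamline. Different eddies may obey different laws on the same range of values of $\Psi$, and in the presence of sheets $f$ and $g$ are measures. The difference between $\psi$ and its reflection then satisfies no linear equation to which a maximum principle applies.

Symmetry without a prescribed law is better understood for planar flows. We refer to Hamel and Nadirashvili \cite{HN} for flows without stagnation points. G\'omez-Serrano, Park, Shi and Yao proved radial symmetry of stationary patches and of smooth compactly supported stationary vorticities of one sign \cite{GPSY1}, and of positive sheets carried by finitely many disjoint smooth curves \cite{GPSY2}. The regularity required in \cite{GPSY1} was lowered in \cite{FWZ}, by means of Brock's continuous Steiner symmetrization \cite{Br}, and then in \cite{FWXZ}. For axisymmetric flows in a pipe, conditions forcing independence of $z$ are given in \cite{CDG,CFZ}. None of these results applies to rings, and to our knowledge the question has remained open for rings with vortex sheets or with swirl. We answer it in the class (R).

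\begin{theorem}\label{thm:main}
Let $W\in\R$ and let $u$ be an axisymmetric solution of \eqref{eq:euler} satisfying \eqref{eq:sign} and {\rm(R)}. Then there is $\la_0\in\R$ such that, for every $r>0$, the stream function $\psi$ is an even function of $z-\la_0$ and a nonincreasing function of $|z-\la_0|$.

Moreover, up to null sets, $u^r$ is odd in $z-\la_0$ with $(z-\la_0)u^r\geq0$, the functions $u^z$, $|u^\theta|$ and $p$ are even, and $u^\theta$ is even on the set where $\nabla\Psi\neq0$.
\end{theorem}

The restriction in the last assertion is natural: where $\nabla\Psi=0$ the equations do not see the sign of $u^\theta$.

In the proof the plane $\{z=\la\}$ is not moved to a critical position. For almost every $\la$ we compare $\psi$ with its largest minorant that is symmetric about this plane and nonincreasing away from it. Every corner of the minorant produces axial momentum, always with the same sign. On the other hand the two functions have the same momentum flux through the plane, and no flux at infinity because their energies are finite. So the minorant has no corners besides the vortex sheets, and this forces $\psi$ to be locally symmetric.

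The conserved flux is Benjamin's flow force \cite{Be}, and the inequality for the minorant is modelled on Kato's inequality for measures \cite{BP}. The plan of proving local symmetry first, and then globalizing it by an argument of Hopf type, is that of Damascelli and Pacella \cite{DP} and of Brock \cite{Br}. As in \cite{FWZ,FWXZ}, the sign of the vorticity controls the topology of the level sets.

\medskip

We describe two consequences. Call a subset of the half-plane \emph{Steiner symmetric} about $\{z=\la\}$ if it contains the segment joining each of its points to the mirror image of that point.

\begin{theorem}\label{thm:cores}
Let $u$ and $\la_0$ be as in Theorem \ref{thm:main}, and let $A\subset\{r>0\}$ be one of the following sets:
\begin{itemize}
\item[$(i)$] an eddy, namely a bounded domain such that $\Psi$ is constant on $\partial A$ but not in $A$;
\item[$(ii)$] a hollow core, namely a connected component of the interior of a level set of $\Psi$.
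\end{itemize}
Then $A$ is Steiner symmetric about $\{z=\la_0\}$.
\end{theorem}

In particular, coaxial rings of the same sign cannot travel steadily one behind the other, whatever their number, their vorticity laws, their swirl and the strength of the sheets that bound them.

The second consequence concerns a plasma with pressure $P$, confined by a magnetic field $\mathbf B$ that is uniform at infinity:
\begin{equation}\label{eq:mhs}
\dv\mathbf B=0,\qquad \dv(\mathbf B\otimes\mathbf B)=\nabla\big(P+\tfrac12|\mathbf B|^2\big)\quad\text{in }\R^3,\qquad \mathbf B-B_0e_z\in L^2(\R^3).
\end{equation}
Here \eqref{eq:law} is the Grad--Shafranov equation, and the sheets are skin currents.

\begin{theorem}\label{thm:mhs}
Let $(\mathbf B,P)$ be an axisymmetric solution of \eqref{eq:mhs}. Assume that $\mathbf B$ satisfies {\rm(R)} and that the toroidal current $\partial_zB^r-\partial_rB^z$ is a measure of one sign. Then the equilibrium is up-down symmetric: after a translation, $P$, $B^z$ and $|B^\theta|$ are even in $z$ and $B^r$ is odd.
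\end{theorem}

\begin{remark}
Hypothesis \eqref{eq:sign} cannot be dropped. Let $u_0$ be Gavrilov's smooth, compactly supported, axisymmetric steady flow \cite{Ga}. For $L$ large, $u=u_0+2u_0(\cdot-Le_z)$ solves \eqref{eq:euler} with $W=0$, and $|u|$ has no plane of symmetry orthogonal to the axis. We do not know whether Theorem \ref{thm:main} holds without {\rm(R)}.
\end{remark}

Section \ref{sec:symmetry} contains the local symmetry result and the proof of Theorem \ref{thm:main}. Theorems \ref{thm:cores} and \ref{thm:mhs} are deduced in Section \ref{sec:appl}.

\section{Symmetry of steady vortex rings}\label{sec:symmetry}

\begin{definition}\label{def:ring}
A \emph{steady ring} is an axisymmetric field $u\in L^2(\R^3)$ which satisfies \eqref{eq:sign} and {\rm(R)}, and solves \eqref{eq:euler} in distributions with an axisymmetric pressure $p\in L^1_{loc}$.
\end{definition}

Throughout this section $u$ is a steady ring. We use the variable $y=r^2/2$ and write $x=(z,y)$ for the points of $\Pi=\R\times(0,\infty)$. From now on $\nabla$, $\dv$ and Lebesgue measure refer to $(z,y)$, and the lines $y=\text{const}$ are called horizontal. Set
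\[
a=a(y)=\frac1{2y},\qquad \cL=-a\,\partial_z^2-\partial_y^2,\qquad \langle\xi,\eta\rangle=a\,\xi_1\eta_1+\xi_2\eta_2,\qquad |\xi|_a^2=\langle\xi,\xi\rangle .
\]
Then $\Psi=\psi-Wy$, and the assumptions on $u$ give
\begin{equation}\label{eq:basic}
\zeta:=\cL\psi=\cL\Psi=\frac{\omega^\theta}{r}\geq0,\qquad \int_\Pi|\nabla\psi|_a^2<\infty,\qquad \psi(z,0)=0,
\end{equation}
\begin{equation}\label{eq:axis}
|\psi_y|\leq C,\qquad|\psi_z|\leq C\sqrt y\qquad\text{on each bounded subset of }\Pi .
\end{equation}
By \eqref{eq:basic}, $\psi(\cdot,y)\in L^2(\R)$ for every $y$. For almost every $y$ it belongs to $H^1(\R)$, and hence tends to $0$ at $\pm\infty$. With
\[
v^z=\Psi_y,\qquad v^r=-\Psi_z/r,\qquad \Gamma=ru^\theta,\qquad \bb=(\Psi_y,-\Psi_z),
\]
the Euler equations read
\begin{equation}\label{eq:system}
\dv(v^z\bb)+p_z=0,\qquad \dv(v^r\bb)+rp_y=\frac{\Gamma^2}{r^3},\qquad \dv(\Gamma\bb)=0 .
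\end{equation}
In particular $p\in BV_{loc}(\Pi)$. If $\psi\equiv0$, then $p$ and $\Gamma^2$ do not depend on $z$, so $u=0$. We therefore assume $\psi\not\equiv0$. Then $\Psi$ is not constant.

We use the following facts from \cite[Chapter 3]{AFP}. A planar function $f\in BV_{loc}$ has one-sided approximate limits $f^\pm$ at $\cH$-almost every point. They differ only on the jump set, which is countably rectifiable, and the mollifications of $f$ converge $\cH$-almost everywhere to $f^*=(f^++f^-)/2$. The measure $Df$ vanishes on $\cH$-null sets and on $\{f^+=f^-=0\}$. If $f$ and $g$ are also locally bounded, then $D(fg)=f^*Dg+g^*Df$.

We also use the strong minimum principle for continuous weak supersolutions of $\cL$ (see \cite[Theorem 8.19]{GT}), and the next two results. The first is proved in \cite{PZ} (see also \cite{BKK}), and the second is a particular case of the main theorem of \cite{Al}.

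\begin{theorem}[Morse--Sard property]\label{thm:sard}
Let $g$ be locally Lipschitz in an open subset of $\R^2$, with $\nabla g\in BV_{loc}$. The set of points at which $g$ is differentiable with zero gradient is mapped by $g$ onto a null set.
\end{theorem}

\begin{theorem}[Unique continuation]\label{thm:ucp}
Let $D\subset\R^2$ be a disc and let $w\in H^1(D)$ be a weak solution of
\[
\dv(M\nabla w+w\,\mathbf c_1)+\mathbf c_2\cdot\nabla w+c_3w=0,
\]
where all coefficients are bounded and measurable and $M$ is uniformly positive definite. If $w$ vanishes on a nonempty open set, then $w\equiv0$.
\end{theorem}

We need some notation. For $\la\in\R$ put
\[
T_\la=\{x\in\Pi:z=\la\},\qquad \Sigma_\la=\{x\in\Pi:z<\la\},\qquad x_\la=(2\la-z,y),\qquad g_\la(x)=g(x_\la).
\]
A \emph{continuity point} is a point of $\Pi$ at which the components of $u$ are essentially continuous. Near such a point $\psi$ differs from an affine function by a function with arbitrarily small Lipschitz constant. A number $t\neq0$ is a \emph{regular value} if every point of $\{\Psi=t\}$ is a continuity point with $\nabla\Psi\neq0$. Near each of these points one of the pairs $(y,\Psi)$, $(z,\Psi)$ is a bi-Lipschitz chart. The connected components of $\{\Psi=t\}$ are then Jordan curves or properly embedded lines in $\Pi$, and we call them \emph{regular streamlines}.

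A \emph{chord} is a connected component of a set $\{z:\psi(z,y)>s\}\times\{y\}$ with $s>0$. Chords are bounded, since $\psi(\cdot,y)\in L^2$. A chord is \emph{transversal} if its endpoints $x_1$ (left) and $x_2$ (right) are continuity points with $\psi_z\neq0$. In that case every $x$ close to $x_1$ is the left endpoint of a chord whose right endpoint $x'$ is close to $x_2$, and the map $x\mapsto x'$ is bi-Lipschitz.

\begin{lemma}\label{lem:top}
We have $\psi>0$ in $\Pi$. If $t$ is a regular value and $C\neq\Pi$ is a connected component of $\{\Psi>t\}$, then $\partial C\cap\Pi$ is a single regular streamline.
\end{lemma}

\begin{proof}
The function $\varrho=(z^2+r^2)^{1/2}$ satisfies $\cL\varrho=0$. Since $\int r^{-1}|\nabla_{z,r}\psi|^2\,dz\,dr<\infty$, there are radii $R_n\to\infty$ such that the integral of $r^{-1}|\nabla_{z,r}\psi|^2$ over the semicircle $S_n=\{\varrho=R_n\}$ of the $(z,r)$-plane tends to zero. A point of $S_n$ at distance $r$ from the axis is joined to the axis by an arc of length at most $\pi r/2$. By the Cauchy--Schwarz inequality,
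\begin{equation}\label{eq:semi}
|\psi|\leq\e_nr\quad\text{on }S_n,\qquad \e_n\to0 .
\end{equation}
The minimum principle gives $\psi+\e_n\varrho\geq0$ in $\{\varrho<R_n\}$. Thus $\psi\geq0$, and then $\psi>0$.

We claim that $\{\Psi<t\}$ is connected for $t\neq0$. Let $t>0$. Exactly one component $D_0$ has points of the axis in its closure, and $\Psi=t$ on the boundary of any other component $D$. If $W>0$, then $\Psi\leq\e_n^2/(2W)$ on $S_n$, so $S_n\subset D_0$ for large $n$. Hence $D$ is bounded, against the minimum principle. If $W\leq0$, then $\Psi\geq0$, and the minimum principle gives $\Psi+\e\varrho\geq t$ in $D$ for every $\e>0$. This is again impossible.

Let $t<0$. We may assume $W>0$, since otherwise the set is empty. Take a component $D$ and a value $t_0<t$ of $\Psi$ in $D$. For large $n$ the minimum of $\Psi$ over the closure of $D\cap\{\varrho<R_n\}$ is at most $t_0$, so it is attained at a point of $D\cap S_n$. At that point $Wy\geq-t_0$. By \eqref{eq:semi} the arc $S_n\cap\{Wy\geq-t_0\}$ lies in $\{\Psi<t\}$ for large $n$. So every component contains the point $(0,R_n^2/2)$ for all large $n$, and the claim follows.

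Now let $t$ be regular and let $\gamma$ be the streamline through a point of $\partial C\cap\Pi$. By the Jordan curve theorem, $\Pi\setminus\gamma$ has two components, each with relative boundary $\gamma$. One of them contains $\{\Psi<t\}$. In the other $\Psi\geq t$, hence $\Psi>t$ because $t$ is regular. This component is $C$.
\end{proof}

The next lemma contains Bernoulli's law. The computation is the one behind energy conservation in $BV\cap L^\infty$, see \cite{DI}. Put
\[
\cB=p+\tfrac12\big(|\nabla\Psi|_a^2+a\Gamma^2\big),\qquad H=\tfrac12a\Gamma^2-\cB=-p-\tfrac12|\nabla\Psi|_a^2 .
\]

\begin{lemma}\label{lem:bern}
Almost every $t$ is a regular value. For each regular streamline $\gamma$ there are functions $\mathsf B$ and $\mathsf G$ of one variable, with $\mathsf G$ bounded, such that every point of $\gamma$ has a neighborhood in which
\begin{equation}\label{eq:germ}
\cB=\mathsf B(\Psi),\qquad\Gamma=\mathsf G(\Psi)\qquad\text{almost everywhere.}
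\end{equation}
\end{lemma}

\begin{proof}
Mollifying the divergence free field $\bb$, we see that $\dv(f\bb)=\bb^*\cdot Df$ for every $f\in BV_{loc}(\Pi)$. Let $n=(n_1,n_2)$ be the normal to $\cS$ and denote jumps by brackets. From $\dv\bb=0$ and \eqref{eq:system} we obtain, $\cH$-almost everywhere on $\cS$,
\begin{gather*}
[v^z]n_1+r[v^r]n_2=0,\qquad (\bb^*\cdot n)[\Gamma]=0,\\
(\bb^*\cdot n)[v^z]+[p]n_1=0,\qquad(\bb^*\cdot n)[v^r]+r[p]n_2=0 .
\end{gather*}
It follows that $[p]=0$, and then that $\bb^\pm\cdot n=\bb^*\cdot n=0$. So the tangential derivative of $\Psi$ vanishes $\cH$-almost everywhere on $\cS$, and $\Psi(\cS)$ is a null set. By (R), so is the image of the set of all discontinuity points. Theorem \ref{thm:sard} now gives the first assertion.

The product rule and \eqref{eq:system} yield
\begin{align*}
\dv(\cB\,\bb)&=\bb^*\cdot Dp+(v^z)^*\,\bb^*\cdot Dv^z+(v^r)^*\,\bb^*\cdot Dv^r+a\Gamma^*\,\bb^*\cdot D\Gamma-\frac{v^r\Gamma^2}{r^3}=0 .
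\end{align*}
Thus the forms $\cB\,d\Psi$ and $\Gamma\,d\Psi$ are closed. In a coordinate rectangle of a chart $(y,\Psi)$ or $(z,\Psi)$, this means that $\cB$ and $\Gamma$ depend on $\Psi$ alone. The germs of these two functions at the level of $\gamma$ are locally constant along $\gamma$, hence constant.
\end{proof}

For a locally Lipschitz function $g$ we introduce the momentum flux
\[
F[g]=\Big(\tfrac12\big(g_y^2-ag_z^2\big),\,-g_zg_y\Big).
\]
Expanding both sides, one checks that
\begin{equation}\label{eq:alg}
\big(F[g]-F[h]\big)\cdot\nabla(g-h)=-\tfrac12(g_z+h_z)\,|\nabla(g-h)|_a^2 .
\end{equation}
By the product rule, $\dv F[\psi]$ and $\dv F[\Psi]$ are both equal to $\psi_z^*\zeta$. The first equation in \eqref{eq:system} therefore becomes
\begin{equation}\label{eq:tau}
\tau:=\dv F[\psi]=\psi_z^*\,\zeta=D_zH .
\end{equation}
By the slicing theorem for $BV$ functions, $\tau=\tau_y\otimes dy$ and $|\tau|=|\tau_y|\otimes dy$, where $\tau_y$ is the derivative of $H(\cdot,y)$.

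\begin{lemma}\label{lem:slice}
For almost every $y$, the function $f=\psi(\cdot,y)$ and the measure $\tau_y$ have the following properties.
\begin{itemize}
\item[$(i)$] At every point $f$ has one-sided derivatives $f'_-\geq f'_+$, and their mean is $\psi_z^*$. In particular $\psi_z^*=0$ at each local minimum of $f$.
\item[$(ii)$] $\tau_y\geq0$ on $\{\psi_z^*\geq0\}$ and $\tau_y\leq0$ on $\{\psi_z^*\leq0\}$.
\item[$(iii)$] Every chord at height $y$ has $\tau_y$-measure zero.
\end{itemize}
\end{lemma}

\begin{proof}
At $\cH$-almost every point the blow-up of $\psi$ is linear on each of two half-planes, with gradients $\nabla\psi^\pm$. It is a supersolution of the operator with frozen coefficient, so it is concave. Hence
\begin{equation}\label{eq:blow}
\psi(x+\xi)=\psi(x)+\min\{\nabla\psi^+(x)\cdot\xi,\ \nabla\psi^-(x)\cdot\xi\}+o(|\xi|)\qquad\text{for $\cH$-a.e. }x .
\end{equation}
Almost every horizontal line misses the exceptional set, which proves $(i)$. Property $(ii)$ follows from \eqref{eq:tau} and $\zeta\geq0$.

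Consider a transversal chord on whose endpoints $\Psi$ takes a regular value. By Lemma \ref{lem:top} the endpoints lie on the same streamline. By \eqref{eq:germ}, $H(x)=H(x')$ for almost every $x$ near the left endpoint. Countably many such neighborhoods cover the left endpoints of all these chords. By Lemma \ref{lem:bern} and the one-dimensional Sard theorem, we conclude that for almost every $y$ and almost every $s>0$, each component of $\{f>s\}$ has $\tau_y$-measure zero. Finally let $I$ be a component of $\{f>s\}$ for an arbitrary $s>0$. It is the increasing union of the sets $I\cap\{f>s_k\}$, where the $s_k\downarrow s$ are levels of the previous kind. So $\tau_y(I)=0$.
\end{proof}

We can now prove the local version of Theorem \ref{thm:main}.

\begin{theorem}[Local symmetry]\label{thm:local}
If the midpoint of a transversal chord lies on $T_c$, then $\psi=\psi_c$ in a neighborhood of its endpoints.
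\end{theorem}

\begin{proof}
In the first four steps $\la$ is any number such that
\begin{equation}\label{eq:generic}
\cH(\cS\cap T_\la)=0,\qquad|\tau|(T_\la)=0 .
\end{equation}
Only countably many values are excluded. Define
\[
m(z,y)=\min_{|s|\leq1}\psi\big(\la+s(z-\la),y\big),
\]
the minimum of $\psi$ on the segment $[x,x_\la]$. This function is locally Lipschitz and satisfies the bounds \eqref{eq:axis}. Moreover $0<m\leq\min\{\psi,\psi_\la\}$, and $m_z\geq0$ in $\Sigma_\la$. We set
\[
E=\{x\in\Sigma_\la:m=\psi\},\qquad E'=\{x\in\Sigma_\la:m=\psi_\la\},\qquad G=E\cap\{\psi_z^*>0\}.
\]
Let $\tau'=\dv F[\psi_\la]$, which is the reflection of $-\tau$, and put
\[
\hat\tau=\tau\res G+\tau'\res(E'\setminus G).
\]

\medskip
\noindent\textbf{STEP 1} \emph{The distribution $\mu=\cL m$ is a nonnegative measure in $\Pi$, and $\int_\Pi|\nabla m|_a^2<\infty$.}

\smallskip
Fix $x_0=(z_0,y_0)$ and let $(z^*,y_0)$ be a minimum point of $\psi$ on $[x_0,(x_0)_\la]$. If it is an endpoint, then $\psi$ or $\psi_\la$ touches $m$ from above at $x_0$. If it is an interior point, the translate $\psi(z+z^*-z_0,y)$ does so in a neighborhood of $x_0$. Thus $m$ is touched from above by a supersolution at every point.

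Following \cite{Ni}, regard $r$ as the distance from a line in $\R^5$. Off that line, $\cL(r^2g)=-\Delta_{\R^5}g$. The continuous function $m/r^2$ satisfies the super-mean-value inequality on all small spheres about each point, so it is superharmonic. This means $\mu\geq0$. Since $m$ is locally Lipschitz, discs of radius $\rho$ in a compact set have $\mu$-measure $O(\rho)$. So $\mu$ vanishes on $\cH$-null sets.

Testing $\mu\geq0$ with $\eta^2(\psi-m)$, where $\eta\in C_c^\infty(\Pi)$, gives
\[
\big\|\eta|\nabla m|_a\big\|_{L^2}\leq\big\|\eta|\nabla\psi|_a\big\|_{L^2}+2\big\|\psi|\nabla\eta|_a\big\|_{L^2}.
\]
Let $\chi=\chi_{\e,R}(y)$ be a cutoff function supported in $[\e,2R^2]$, equal to $1$ on $[2\e,R^2]$, with $|\chi'|\leq C/y$. Take for $\eta$ the product of $\chi$ and a cutoff in $z$ at scale $R$. Then $|\nabla\eta|_a\leq C/y$, with $C$ independent of $\e$ and $R$. Hardy's inequality $\int\psi^2/y^2\leq4\int\psi_y^2$ completes the step.

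\medskip
\noindent\textbf{STEP 2} \emph{In $\Sigma_\la$ the distribution $\sigma=\dv F[m]$ is a measure, and $\sigma\geq\hat\tau$.}

\smallskip
Let $0\leq\varphi\in C_c^\infty(\Sigma_\la)$, and let $m^\e$ be the mollification of $m$ in the variable $z$ alone. Then $\cL m^\e\geq0$, and $\varphi m_z^\e$ is Lipschitz and nonnegative for small $\e$. Hence
\[
0\leq\int\langle\nabla m^\e,\nabla(\varphi m^\e_z)\rangle=-\int F[m^\e]\cdot\nabla\varphi .
\]
Letting $\e\to0$ we find $\sigma\geq0$.

Put $w=\psi-m\geq0$ and $\theta_\delta=\max\{1-w/\delta,0\}$. We test $\sigma-\tau=\dv(F[m]-F[\psi])$ with $\varphi\theta_\delta$ and let $\delta\to0$. The term containing $\nabla\varphi$ disappears, because $\nabla w=0$ almost everywhere on $E$. By \eqref{eq:alg},
\begin{equation}\label{eq:kato}
\int_E\varphi\,d(\sigma-\tau)=\lim_{\delta\to0}\frac1{2\delta}\int_{\{0<w<\delta\}}\varphi\,(\psi_z+m_z)\,|\nabla w|_a^2 .
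\end{equation}
We show that the limit is nonnegative. Since $m_z\geq0$, only the function $g=\varphi\max\{-\psi_z,0\}$ has to be controlled. It is bounded and belongs to $BV$. For its mollifications $g^\e$, the equation $\cL w=\zeta-\mu$ gives
\begin{align*}
\frac1\delta\int_{\{0<w<\delta\}}g^\e|\nabla w|_a^2&=\int\theta_\delta\langle\nabla w,\nabla g^\e\rangle+\int g^\e\theta_\delta\,d(\mu-\zeta)\\
&\leq C\int\theta_\delta|\nabla g^\e|+\int g^\e\theta_\delta\,d\mu .
\end{align*}
Letting first $\e\to0$ and then $\delta\to0$, we obtain
\[
\limsup_{\delta\to0}\frac1\delta\int_{\{0<w<\delta\}}g\,|\nabla w|_a^2\leq C\,|Dg|(E)+\int_Eg^*\,d\mu .
\]
If $(z,y)\in E$, then $\psi(z+h,y)\geq\psi(z,y)$ for small $h>0$. By \eqref{eq:blow}, both $\psi_z^+$ and $\psi_z^-$ are nonnegative $\cH$-almost everywhere on $E$. There $g^+=g^-=0$, so the right hand side vanishes.

Thus $\sigma\geq\tau$ on $E$. The same argument with $\psi_\la$ in place of $\psi$ gives $\sigma\geq\tau'$ on $E'$. Together with $\sigma\geq0$, this proves the claim.

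\medskip
\noindent\textbf{STEP 3} \emph{For almost every $y$, the slice $\hat\tau_y$ of $\hat\tau$ satisfies}
\begin{equation}\label{eq:order}
\hat\tau_y\big((z_0,\la)\big)\geq\tau_y\big((z_0,\la)\big)\qquad\text{for all }z_0<\la .
\end{equation}

\smallskip
Take $y$ as in Lemma \ref{lem:slice}, such that $f=\psi(\cdot,y)$ tends to $0$ at $\pm\infty$ and $\tau_y(\{\la\})=0$. For $q\in\R$ let
\[
A^-(q)=\{z<q:f(z)=\min_{[z,q]}f\},\qquad A^+(q)=\{z>q:f(z)=\min_{[q,z]}f\}.
\]
The complements of these sets in $(-\infty,q)$ and $(q,\infty)$ are disjoint unions of chords, each of $\tau_y$-measure zero. On $A^-(q)$ we have $f'_+\geq0$, hence $\tau_y\geq0$. Likewise $\tau_y\leq0$ on $A^+(q)$. Write $A^\pm=A^\pm(\la)$. Then
\begin{equation}\label{eq:first}
\tau_y\big((z_0,\la)\big)\leq\tau_y\big(A^-\cap(z_0,\la)\big),\qquad\text{with equality if }z_0\in A^- .
\end{equation}
Indeed, if $z_0$ lies in a complementary chord $(z_1,z_2)$, the left side exceeds the right side by $\tau_y((z_0,z_2))$. Since $z_2\in A^+(z_0)$, this equals $\tau_y(A^+(z_0)\cap(z_0,z_2))\leq0$.

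Let $\pi^-$ and $\pi^+$ be the images under $f$ of the nonnegative measures $\tau_y\res A^-$ and $-\tau_y\res A^+$. They are carried by $(0,f(\la)]$. For $0<s<f(\la)$ let $(z_1,z_2)$ be the component of $\{f>s\}$ containing $\la$. By Lemma \ref{lem:slice}$(iii)$,
\[
\pi^-\big((s,\infty)\big)=\tau_y\big((z_1,\la)\big)=-\tau_y\big((\la,z_2)\big)=\pi^+\big((s,\infty)\big).
\]
So $\pi^-=\pi^+=:\pi$.

Let $[\alpha(s),\beta(s)]$ be the component of $\{f\geq s\}$ containing $\la$. A point $z\in A^-$ with $z>\alpha(f(z))$ is a local minimum of $f$. By Lemma \ref{lem:slice}, $\tau_y$ vanishes on the set of local minima. Therefore $\tau_y\res A^-$ is the image of $\pi$ under $\alpha$, and similarly $-\tau_y\res A^+$ is its image under $\beta$. In particular, for $\pi$-almost every $s$ we have $\alpha(s)<\la<\beta(s)$ and $\psi_z^*>0$ at $\alpha(s)$. For such $s$ put
\[
\hat\alpha(s)=\max\{\alpha(s),\,2\la-\beta(s)\}.
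\]
If $\hat\alpha(s)=\alpha(s)$, the point $(\hat\alpha(s),y)$ belongs to $G$. If $\hat\alpha(s)>\alpha(s)$, it belongs to $E'$. It does not belong to $G$, because if it lies in $E$ it is a local minimum of $f$.

The slices of $E$ and $E'$ are contained in $A^-$ and in the reflection of $A^+$, so both terms of $\hat\tau_y$ are nonnegative. It follows that $\hat\tau_y$ dominates the image of $\pi$ under $\hat\alpha$. Consequently
\[
\hat\tau_y\big((z_0,\la)\big)\geq\pi(\{\hat\alpha>z_0\})\geq\pi(\{\alpha>z_0\})=\tau_y\big(A^-\cap(z_0,\la)\big),
\]
and \eqref{eq:order} follows from \eqref{eq:first}.

\medskip
\noindent\textbf{STEP 4} \emph{We have $\sigma=\hat\tau$ in $\Sigma_\la$.}

\smallskip
We first compare the fluxes at the plane. By \eqref{eq:generic} and (R), almost every $x_0\in T_\la$ is a continuity point. Let $\nabla\psi(x_0)=(\xi_1,\xi_2)$. If $\xi_1\neq0$, then $m$ coincides with $\psi$ or with $\psi_\la$ in the part of $\Sigma_\la$ close to $x_0$. If $\xi_1=0$, the Lipschitz constants of $\psi-\xi_2y$ and of $m-\xi_2y$ in a square centered at $x_0$ tend to zero with its side. In both cases the first component of $F[\psi]-F[m]$ has essential limit $0$ at $x_0$. It is also locally bounded.

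Let $\chi$ be as in Step 1. Let $\eta=\eta(z)$ be smooth and nondecreasing, with $\eta=0$ for $z\leq\la-2R$, $\eta=1$ for $z\geq\la-R$, and $\eta'\leq C/R$. We test $\sigma-\tau$ with $\chi\eta\min\{(\la-z)/\delta,1\}$ and let $\delta\to0$. By the preceding remark and dominated convergence there is no boundary term on $T_\la$:
\[
\int_{\Sigma_\la}\chi\eta\,d(\sigma-\tau)=\int_{\Sigma_\la}\big(F[\psi]-F[m]\big)\cdot\nabla(\chi\eta).
\]
On the other hand, by \eqref{eq:order},
\[
\int_{\Sigma_\la}\chi\eta\,d(\hat\tau-\tau)=\int_0^\infty\chi(y)\int_{-\infty}^\la\eta'(z_0)\,(\hat\tau_y-\tau_y)\big((z_0,\la)\big)\,dz_0\,dy\geq0 .
\]
The two components of $F[g]$ are bounded by $|\nabla g|_a^2$ and $\sqrt y\,|\nabla g|_a^2$. Since $\psi$ and $m$ have finite energy, the terms containing $\eta'$, or $\chi'$ on $[R^2,2R^2]$, are at most $C/R$. By \eqref{eq:axis}, the term containing $\chi'$ on $[\e,2\e]$ is at most $C_R\sqrt\e$. Hence
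\[
0\leq\int_{\Sigma_\la}\chi\eta\,d(\sigma-\hat\tau)\leq\frac CR+C_R\sqrt\e .
\]
We conclude by letting $\e\to0$ and then $R\to\infty$.

\medskip
\noindent\textbf{STEP 5} \emph{The gradients at the ends of a transversal chord are mirror images of each other, and the theorem follows.}

\smallskip
Let $x_1$ be the left endpoint of a transversal chord with midpoint on $T_c$. The function $\psi$ is strictly monotone in $z$ near the two endpoints, and it exceeds $\psi(x_1)$ on the chord. So there are a disc $N$ centered at $x_1$ and a constant $c_0>0$ such that, for all $\la$ close to $c$,
\[
m=\min\{\psi,\psi_\la\},\qquad\psi_z\geq c_0\qquad\text{in }N .
\]
For $\la$ satisfying \eqref{eq:generic}, the sets $E\cap N$ and $G\cap N$ differ by an $\cH$-null set. By Step 4, the left hand side of \eqref{eq:kato} vanishes when $\varphi$ is supported in $N$.

Suppose that $\nabla\psi(x_1)\neq\nabla\psi_c(x_1)$. After shrinking $N$ and $c_0$, there is a unit vector $e$ such that $\partial_e(\psi-\psi_\la)\geq c_0$ in $N$ for all $\la$ close to $c$. Choose such a $\la$ satisfying \eqref{eq:generic}, so close to $c$ that $\psi-\psi_\la$ vanishes at some point $\bar x\in N$. Since $\psi-\psi_\la$ is Lipschitz and changes sign on the segments parallel to $e$ near $\bar x$, the set $\{0<w<\delta\}$ has measure at least $c_1\delta$ in a small disc about $\bar x$, with $c_1>0$ independent of $\delta$. On this set $|\nabla w|\geq c_0$. So the right hand side of \eqref{eq:kato} is positive for a suitable $\varphi$, a contradiction.

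We have shown that the endpoints $x$, $x'$ of every transversal chord satisfy
\[
\psi_z(x')=-\psi_z(x),\qquad\psi_y(x')=\psi_y(x).
\]
For almost every $x=(z,y)$ near $x_1$, the chord from $x$ to $x'=(z',y)$ is transversal, because $x\mapsto x'$ is bi-Lipschitz. Differentiating $\psi(z',y)=\psi(z,y)$ we get $\nabla(z+z')=0$ almost everywhere. Hence $z'=2c-z$ near $x_1$, that is, $\psi=\psi_c$ there.
\end{proof}

At this stage the plane of symmetry may depend on the chord. The next lemma propagates it along a streamline.

\begin{lemma}\label{lem:ucp}
Suppose that $x$ and $x_\la$ lie on the same regular streamline. If $x$ belongs to the closure of the interior of $\{\psi=\psi_\la\}$, then it belongs to the interior.
\end{lemma}

\begin{proof}
The first two equations in \eqref{eq:system} can be written as
\begin{equation}\label{eq:forms}
d\big(\Psi_y\,d\Psi+p\,dy\big)=0,\qquad d\big(a\Psi_z\,d\Psi+p\,dz\big)=a^2(\Psi_z^2-\Gamma^2)\,dz\wedge dy .
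\end{equation}
These identities are preserved by bi-Lipschitz changes of variables. They also hold for $(\Psi_\la,\Gamma_\la,p_\la)$. By Lemma \ref{lem:bern} both flows satisfy \eqref{eq:germ} near $x$, with the same $\mathsf B$ and $\mathsf G$. Moreover $\Psi(x)=\Psi_\la(x)$ and, by continuity, $\nabla\Psi(x)=\nabla\Psi_\la(x)\neq0$.

If $\Psi_z(x)\neq0$, write the curves $\Psi=t$ near $x$ as graphs $z=X(y,t)$. Then $\Psi_z=1/X_t$ and $\Psi_y=-X_y/X_t$. The first identity in \eqref{eq:forms} becomes
\[
\dv_{y,t}\big(\nabla_\xi\Phi(\nabla X)\big)=\partial_t\big(\tfrac12a\,\mathsf G(t)^2-\mathsf B(t)\big),\qquad\Phi(\xi)=\frac{a+\xi_1^2}{2\xi_2},\quad a=a(y).
\]
If $\Psi_z(x)=0$, write them as graphs $y=X(z,t)$. The second identity becomes
\[
\dv_{z,t}\big(\nabla_\xi\Phi(\nabla X)\big)=\partial_t\big(\tfrac12a\,\mathsf G(t)^2-\mathsf B(t)\big)+a^2\Big(\mathsf G(t)^2X_t-\frac{X_z^2}{X_t}\Big),
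\]
where now $\Phi(\xi)=(1+a\xi_1^2)/(2\xi_2)$ and $a=a(X)$. In both cases $\det D^2_\xi\Phi=a/\xi_2^4>0$.

The function $\widetilde X$ obtained from $\Psi_\la$ solves the same equation. In a small disc, $\nabla X$ and $\nabla\widetilde X$ take values in one small ball away from $\{\xi_2=0\}$. When we subtract the equations, $\mathsf B$ cancels. As $\mathsf G$ is bounded, $X-\widetilde X$ solves, up to a change of sign, an equation of the type in Theorem \ref{thm:ucp}. It vanishes on a nonempty open subset of the disc, hence everywhere in it.
\end{proof}

It remains to show that different streamlines have the same plane. They may be separated by sheets or by stagnation points, where Lemma \ref{lem:ucp} is not available. We cross these levels with a barrier.

\begin{proof}[\underline{Proof of Theorem \ref{thm:main}}]
\mbox{}

\noindent\textbf{STEP 1} \emph{If $t$ is a regular value, every component $C\neq\Pi$ of $\{\Psi>t\}$ is Steiner symmetric about a unique plane $T_{c(C)}$.}

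\smallskip
By Lemma \ref{lem:top}, $\gamma=\partial C\cap\Pi$ is a regular streamline. It is not a horizontal line, because $\psi>0$ and $\psi(\cdot,y)\in L^2$. So its projection on the $y$-axis contains an interval. By the one-dimensional Sard theorem, for almost every $y$ we have $\psi_z\neq0$ at all points of $\gamma$ of height $y$. For these $y$ the section of $C$ is empty, or the whole line, or a union of transversal chords. The last case does occur.

Take one of these chords, with midpoint on $T_c$. Consider the set of $x\in\gamma$ such that $x_c\in\gamma$ and $\psi=\psi_c$ near $x$. It is nonempty by Theorem \ref{thm:local}. It is open in $\gamma$, and it is closed by Lemma \ref{lem:ucp}. So $\gamma$ is invariant under the reflection in $T_c$.

If two chords gave different values of $c$, then $\gamma$ would be periodic in $z$. Since $\psi=t+Wy>0$ on $\gamma$, this would contradict the decay of $\psi$ on almost every horizontal line. Hence almost every nonempty section of $C$ is an interval centered at the same $c$, or the whole line.

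Given $x\in C$, take a small square around $x$ contained in $C$, and the open rectangle spanned by the square and its reflection. In this rectangle $\Psi\geq t$, and so $\Psi>t$ by the minimum principle. Thus $[x,x_c]\subset C$.

\medskip
\noindent\textbf{STEP 2} \emph{Fix $x_0\in\Pi$. For $t\in I=(\inf\Psi,\Psi(x_0))$ let $C_t$ be the component of $\{\Psi>t\}$ containing $x_0$. Then $c(t):=c(C_t)$ is the same for all regular values $t\in I$.}

\smallskip
Let $t$ be regular and take a transversal chord of $C_t$. By Theorem \ref{thm:local}, the nearby chords at levels $t'$ close to $t$ are also centered on $T_{c(t)}$. They lie in $C_{t'}$, since the midpoint is joined to $x_0$ by a compact path in $C_t$. So $c$ is constant near each regular value. These values have full measure. It is therefore enough to prove that $c$ is Lipschitz continuous on the regular values near an arbitrary $t_0\in I$.

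At a point of $\partial C_{t_0}\cap\Pi$ we have $t_0+Wy=\psi>0$. So there is $x_1=(z_1,y_1)\in C_{t_0}$ with $t_0+Wy_1>0$. Choose $\rho,\delta>0$ such that the segment $K=\{z_1\}\times[y_1-\rho,y_1+\rho]$ satisfies
\[
K\subset C_t,\qquad\Psi\geq t+\delta\ \text{ on }K,\qquad t+Wy_1\geq\delta\qquad\text{whenever }|t-t_0|<\delta .
\]
For these $t$, the chord of $C_t$ through $x_1$ has length at most $\ell=\delta^{-2}\|\psi(\cdot,y_1)\|_{L^2}^2$. On the half-strip $Q=\{z\leq z_1,\ |y-y_1|\leq\rho\}$ let
\[
\phi(z,y)=e^{k(z-z_1)}\cos\frac{\pi(y-y_1)}{2\rho},
\]
with $k>0$ so large that $\cL\phi\leq0$.

Let $t<t'$ be regular values in $(t_0-\delta,t_0+\delta)$. The maximum $\kappa$ of $\phi$ on $Q\cap\{\Psi\leq t\}$ is at least $e^{-k\ell}$, and it is attained at some point $(\bar z,\bar y)$ with $\bar z<z_1$. In the bounded set $D=Q\cap\{\phi>\kappa\}$ we have $\Psi>t$. The inequality $\Psi\geq t+\delta(\phi-\kappa)$ holds on $\partial D$, hence in $D$. In particular
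\[
\Psi(z,\bar y)\geq t+\delta ke^{-k\ell}(z-\bar z)\qquad\text{for }\bar z\leq z\leq z_1 .
\]
So the section of $C_t$ at height $\bar y$ has left endpoint $\bar z$, and the left endpoint of the section of $C_{t'}$ is at most $\bar z+(t'-t)e^{k\ell}/(\delta k)$. The right endpoint does not increase when we pass from $t$ to $t'$. Therefore
\[
c(t')-c(t)\leq\frac{e^{k\ell}}{2\delta k}\,(t'-t).
\]
The same barrier placed to the right of $K$ gives this bound for $c(t)-c(t')$.

\medskip
\noindent\textbf{STEP 3} \emph{All the planes coincide, and $u$ and $p$ have the stated symmetries.}

\smallskip
By the minimum principle, $\Psi$ does not attain its infimum in $\Pi$. Joining any two points by a path, we see that they lie in the same component of $\{\Psi>t\}$ for some regular value $t>\inf\Psi$. By Step 2, all the numbers $c(C)$ are equal to one number $\la_0$. Thus $\{\Psi>t\}$ is Steiner symmetric about $T_{\la_0}$ for a dense set of $t$. It follows that $\Psi$, and with it $\psi$, is even in $z-\la_0$ and nonincreasing in $|z-\la_0|$. This also gives the assertions on $u^r$ and $u^z$.

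The triples $(\Psi,\Gamma,p)$ and $(\Psi,\Gamma_{\la_0},p_{\la_0})$ both solve \eqref{eq:system}. By the first equation $p-p_{\la_0}$ is independent of $z$. Being odd, it vanishes. The second equation then gives $\Gamma^2=\Gamma_{\la_0}^2$. Finally, each regular streamline is symmetric, so by \eqref{eq:germ} we have $\Gamma=\Gamma_{\la_0}$ almost everywhere in an open set containing all regular streamlines. By the coarea formula, this set contains almost every point of $\{\nabla\Psi\neq0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:cores} and Theorem \ref{thm:mhs}}\label{sec:appl}

Both results follow quickly from Theorem \ref{thm:main}.

\begin{proof}[\underline{Proof of Theorem \ref{thm:cores}}]
\emph{Case $(i)$.} Let $t$ be the value of $\Psi$ on $\partial A$. The minimum principle gives $\Psi>t$ in $A$, so $A$ is a connected component of $\{\Psi>t\}$. By Theorem \ref{thm:main} this set is Steiner symmetric about $T_{\la_0}$, and then so is each of its components.

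\emph{Case $(ii)$.} Let $\Psi=t$ in $A$ and let $x\in A$. Take a small square around $x$ contained in $A$. By Theorem \ref{thm:main}, $\Psi\geq t$ in the rectangle spanned by the square and its reflection. Equality holds at the interior point $x$. So $\Psi\equiv t$ in the rectangle, and $[x,x_{\la_0}]\subset A$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:mhs}}]
Replacing $(\mathbf B,B_0)$ by $(-\mathbf B,-B_0)$ if necessary, we may assume that the toroidal current is nonnegative. Then
\[
u=\mathbf B-B_0e_z,\qquad W=-B_0,\qquad p=-P-\tfrac12|\mathbf B|^2
\]
define a steady ring. By Theorem \ref{thm:main}, after a translation $B^r$ is odd in $z$, while $B^z$, $|B^\theta|$ and $p$ are even. Hence $|\mathbf B|$ and $P$ are even as well.
\end{proof}

\end{document}
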